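\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{chunk}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Rk}{\mathsf{Rk}}
\newcommand{\Rki}{\mathsf{Rk}^{\infty}}
\DeclareMathOperator{\ext}{\mathsf{ex}}
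\DeclareMathOperator{\mesh}{\mathsf{mesh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\renewcommand{\phi}{\varphi}

\title{Sylvester rank functions and the Poulsen simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sylvester rank functions on an algebra form a Choquet simplex. We determine the closure of its set of extreme points for non-commutative free algebras of finite rank, and for the group algebras of all groups of deficiency at least two, which include the non-abelian free groups of finite rank and the hyperbolic surface groups. The ground field is arbitrary. The finite dimensional indecomposable modules give isolated extreme points, and we prove that the remaining extreme points are dense in the complementary face. Over a countable field this face is therefore the Poulsen simplex. The bound on the deficiency is sharp. The proof takes place in Serre quotients of the category of finitely presented functors, where we join different rank functions by means of small generic extensions.
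\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Sylvester rank function on a ring $R$ assigns to each matrix over $R$ a non-negative real number, subject to the basic inequalities satisfied by the rank of a matrix over a field. Malcolmson \cite{Malcolmson} showed that the integer valued ones classify the epimorphisms from $R$ to division rings, and Schofield \cite{Schofield} used those with bounded denominators to study maps to simple artinian rings. Crawley-Boevey \cite{CBendo, CBadditive} related the same functions to modules of finite length over their endomorphism rings. Arbitrary real values arise as soon as one takes limits, and in this generality rank functions are central to the theory of $L^2$-invariants \cite{Jaikin}. They have also been extended to triangulated categories \cite{ChuangLazarev, CGMZ}.

The rank functions on $R$ form a compact convex set $\Rk(R)$, in fact a Choquet simplex, and a basic problem is to describe this simplex for a given ring. The convex structure was already considered in \cite[Chapter 7]{Schofield}. Elek \cite{Elek} studied it for finite dimensional algebras, and Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JaikinLopez} computed it for several classes of rings, among them Dedekind domains and simple left noetherian rings. These computations list the extreme points one by one. No such list can be expected for a free algebra or the group algebra of a free group, since the rank functions of all their quotients appear. To our knowledge, the shape of the simplex has not been determined in either case.

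There are analogous problems in which the simplex can be recognised although its extreme points cannot be listed. By a theorem of Lindenstrauss, Olsen and Sternfeld \cite{LOS}, there is a unique metrisable simplex with more than one point whose extreme points are dense, known as the \emph{Poulsen simplex}. Bowen \cite{Bowen} proved that the invariant random subgroups of infinite index in a free group form the Poulsen simplex. Orovitz, Slutsky and Vigdorovich \cite{OSV} proved the same for the traces on a free group, and Ioana, Spaas and Vigdorovich \cite{ISV} treated traces on free products. These proofs perturb a measure preserving action or a representation in a tracial von Neumann algebra. The definition of a rank function provides neither.

In this article we solve the corresponding problem for rank functions. The literal analogue of the theorem on traces is false. If $R$ is a finitely generated algebra over a field, then each finite dimensional indecomposable module $M$ gives an extreme point $\rho_M$ of $\Rk(R)$ which is isolated among the extreme points. The rank functions which involve no $\rho_M$ form a closed face $\Rki(R)$, and every rank function is uniquely a convex combination of countably many $\rho_M$ and a part in this face, see Proposition~\ref{prop:isolated}. Our main result says that no further obstruction exists.

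\begin{thm*}[\ref{thm:main}]
Let $k$ be any field. Let $R$ be a free $k$-algebra of finite rank at least two, or the group algebra over $k$ of a group having a finite presentation with at least two more generators than relations. Then the extreme points of $\Rki(R)$ are dense in $\Rki(R)$. Consequently, a rank function on $R$ is a limit of extreme rank functions if and only if it is one of the $\rho_M$ or lies in $\Rki(R)$.
\end{thm*}

This applies to the fundamental group of every closed surface of negative Euler characteristic, and to every one-relator group on at least three generators. It fails for $\Z^2$, which has deficiency one, see Example~\ref{ex:torus}. When $k$ is countable the simplex is metrisable, and the theorem identifies it.

\begin{cor*}[\ref{cor:poulsen}]
If in addition $k$ is countable, then $\Rki(R)$ is the Poulsen simplex. In particular, up to affine homeomorphism it depends neither on $R$ nor on $k$, and every metrisable simplex occurs as a closed face.
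\end{cor*}

Let us describe the proof. Following Crawley-Boevey, we view a rank function as an additive function on the abelian category of finitely presented functors. The quotient by its kernel is an abelian category with a real valued length, and it contains a representation of $R$ realising the rank function. Suppose that a representation $V$ realises a combination of two extreme points. We embed $V$ into a slightly larger representation $V'$, in such a way that $V$ can be recovered functorially from $V'$ and the extension class induces an isomorphism between two small functors of $V$. This isomorphism already exists in the Serre quotient attached to $V'$. It therefore fixes the ratio of the two extreme points on a whole closed face of $\Rk(R)$, and any extreme point of that face is a good approximation to $V$. The idea of obtaining extremality from a small surgery is borrowed from \cite{Bowen, OSV}.

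Two ingredients are needed to carry this out. The first is a supply of extension classes which connect unrelated rank functions. In Section~\ref{sec:generic} we use tilting to adjoin, to any abelian category with a real valued length, a generic morphism from an object of prescribed length. The second is a way to recover $V$ from $V'$, which is given in Section~\ref{sec:gluing}. It requires scalars which are not eigenvalues of a certain element on $V$. Over a countable field there may be none, and in Section~\ref{sec:density} we get around this by working over a rational function field and specialising. At no point do we assume that a rank function is a limit of finite dimensional ones, and we do not determine which rank functions are such limits.

\section{Background material}

Throughout, $k$ is a field, $R$ is a $k$-algebra, modules are left modules, and unadorned tensor products are over $k$. Filtrations are finite.

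\subsection{Compact convex sets}
We refer to \cite{Alfsen} for the following material. All compact convex sets lie in Hausdorff locally convex spaces, and $\ext C$ denotes the set of extreme points of $C$.

\begin{chunk}\label{bg:convex}
A compact convex set $C$ is the closed convex hull of $\ext C$, by the Krein--Milman theorem. Milman's converse says that if $C$ is the closed convex hull of a compact set $Y$, then $\ext C\subseteq Y$. The extreme points of a face of $C$ are extreme in $C$. By a theorem of Choquet, $\ext C$ is a Baire space. If $C$ is metrisable, then $\ext C$ is a $G_\delta$-subset.
\end{chunk}

\begin{chunk}\label{bg:simplex}
A compact base $C$ of a convex cone is a \emph{simplex} if the cone is a lattice in its own order. In that case the extreme points are linearly independent, and the non-negative combinations of finitely many of them form a closed face of the cone. Each point of a metrisable simplex is the barycentre of a unique probability measure on the extreme points.
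\end{chunk}

\begin{chunk}\label{bg:poulsen}
Up to affine homeomorphism there is exactly one metrisable simplex with more than one point and dense extreme points, the Poulsen simplex. Its set of extreme points is homeomorphic to the Hilbert space $\ell^2$, and every metrisable simplex is affinely homeomorphic to one of its closed faces. These results are proved in \cite{LOS}.
\end{chunk}

\subsection{Rank functions and the functor category}

\begin{chunk}
A \emph{(Sylvester) rank function} on $R$ is a function $\rho$ from matrices over $R$ to $\mathbb{R}_{\geq 0}$ such that $\rho(0)=0$, $\rho(1)=1$, and
\[
\rho(AB)\leq\min\{\rho(A),\rho(B)\},\qquad
\rho\begin{pmatrix}A&C\\0&B\end{pmatrix}\geq\rho\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rho(A)+\rho(B)
\]
whenever the sizes fit. With the topology of pointwise convergence these form a compact convex set $\Rk(R)$, which is metrisable if $R$ is countable. We say that $\mu$ is \emph{$\varepsilon$-close} to $\rho$ if $|\mu(A)-\rho(A)|\leq\varepsilon q$ for every $q$ and every matrix $A$ with $q$ columns.
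\end{chunk}

\begin{chunk}\label{bg:free}
A \emph{representation} of $R$ in a $k$-linear abelian category $\B$ is an object $V$ together with an algebra homomorphism $R\to\End(V)$. Let $\Ab(R)$ be the abelian category of finitely presented functors from finitely presented $R$-modules to abelian groups. The forgetful functor $X$ is a representation of $R$ in $\Ab(R)$, and every object is a subquotient of a finite power of $X$. This representation is universal: for any representation $V$ in $\B$ there is an exact $k$-linear functor
\[
\Ab(R)\to\B,\qquad F\mapsto F(V),
\]
sending $X$ to $V$, and it is unique up to isomorphism. See \cite{Freyd} and \cite[\S10.2]{Prest}. In particular, a homomorphism $R\to R'$ induces an exact functor $\Ab(R)\to\Ab(R')$.
\end{chunk}

\begin{chunk}\label{bg:additive}
An \emph{additive function} on an abelian category is a function from objects to $\mathbb{R}_{\geq0}$ which is additive on short exact sequences. For an additive function $\lambda$ on $\Ab(R)$ and a $p\times q$ matrix $A$, let $\lambda(A)$ be the value of $\lambda$ on the image of $A\colon X^q\to X^p$. This identifies $\Rk(R)$ with the set of additive functions satisfying $\lambda(X)=1$, and we make this identification from now on.

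The argument is that of \cite{CBadditive}, and we recall it since we allow real values. By \cite{Malcolmson} and \cite[Chapter 7]{Schofield}, rank functions correspond to functions $d\geq 0$ on finitely presented modules which are additive on direct sums and satisfy $d(R)=1$ and $d(M_3)\leq d(M_2)\leq d(M_1)+d(M_3)$ for each exact sequence $M_1\to M_2\to M_3\to0$. Every $F\in\Ab(R)$ has a projective resolution
\[
0\to\Hom(M_3,-)\to\Hom(M_2,-)\to\Hom(M_1,-)\to F\to0
\]
coming from such a sequence, and one sets $\lambda(F)=d(M_1)-d(M_2)+d(M_3)$. It follows that $\rho\mapsto\rho(F)$ is continuous and affine on $\Rk(R)$ for each $F$.
\end{chunk}

\begin{chunk}\label{bg:measured}
A \emph{measured category} is an essentially small $k$-linear abelian category with an additive function $\ell$ which vanishes only on zero objects. The objects on which an additive function vanishes form a Serre subcategory, its \emph{kernel}, and the quotient by the kernel is a measured category. For an additive function $\lambda$ on $\Ab(R)$ we write
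\[
\A_\lambda=\Ab(R)/\ker\lambda .
\]
A representation $V$ in a measured category $\B$ gives the additive function $\lambda_V(F)=\ell(F(V))$. Evaluation at $V$ then induces a faithful exact functor $\A_{\lambda_V}\to\B$. Note that a faithful exact functor reflects isomorphisms.
\end{chunk}

\section{Extreme rank functions}

In this section we collect the facts about extreme points which hold for general algebras. Most of them are variants of known arguments, but we include proofs in the form we need.

\subsection{Filtrations and the mesh}
Call an isomorphism invariant function $h\geq 0$ on the objects of $\Ab(R)$ \emph{superadditive} if $h(F)\geq h(F')+h(F/F')$ for all $F'\subseteq F$. Let $h_*(F)$ be the infimum of $\sum_i h(F_i/F_{i-1})$ over all filtrations of $F$.

\begin{lem}\label{lem:superadditive}
If $h$ is superadditive, then $h_*$ is the largest additive function bounded above by $h$. In particular, $\Rk(R)$ is a simplex.
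\end{lem}
\begin{proof}
Concatenating filtrations gives $h_*(F)\leq h_*(F')+h_*(F/F')$. A filtration of $F$ induces filtrations of $F'$ and $F/F'$, and each of its factors is an extension of the two corresponding factors. This gives the reverse inequality. An additive function below $h$ is clearly below $h_*$. Applied to $h=\min\{\lambda,\mu\}$, this shows that any two additive functions have a greatest lower bound $\lambda\wedge\mu$. Hence the cone of additive functions is a lattice.
\end{proof}

\begin{defn}
The \emph{mesh} of $\rho\in\Rk(R)$ is $\mesh(\rho)=\inf\{\rho(F):F\in\Ab(R),\ \rho(F)>0\}$.
\end{defn}

\begin{lem}\label{lem:mesh}
Let $\rho\in\Rk(R)$.
\begin{enumerate}
\item If $\mesh(\rho)>0$, then $\A_\rho$ is a length category, and $\rho$ is extreme if and only if $\A_\rho$ has a single simple object $S$ up to isomorphism. In that case $\rho(S)=\mesh(\rho)$.
\item If $\rho$ is extreme and $\mesh(\rho)=0$, then for every $\delta>0$ each object of $\Ab(R)$ has a filtration whose factors $G$ all satisfy $\rho(G)<\delta$.
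\end{enumerate}
\end{lem}
\begin{proof}
Note that $\rho$ is extreme if and only if every additive function below $\rho$ is a multiple of $\rho$. For (1), chains of subobjects of $F$ in $\A_\rho$ have length at most $\rho(F)/\mesh(\rho)$. Every additive function below $\rho$ factors through $\A_\rho$, and an additive function on a length category is freely determined by its values on the simple objects. The claim follows.

For (2), let $h(F)=\rho(F)$ if $\rho(F)\geq\delta$, and $h(F)=0$ otherwise. Then $h$ is superadditive and $h_*\leq\rho$, so $h_*$ is a multiple of $\rho$. It vanishes on an object with $0<\rho(F)<\delta$, and thus $h_*=0$. Any filtration with $\sum_i h(F_i/F_{i-1})<\delta$ is as required.
\end{proof}

\subsection{Finite dimensional modules}
A non-zero finite dimensional module $M$ gives the rank function $\rho_M(F)=\dim F(M)/\dim M$. It is a convex combination of the rank functions of the indecomposable summands of $M$.

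\begin{chunk}
Suppose that $R$ is finitely generated and that $M$ is finite dimensional and indecomposable. Since $\End(M)$ is local, $\Hom(M,-)$ has a unique maximal subfunctor, consisting of the maps which are not split monomorphisms. Let $S_M$ be the simple quotient. A standard argument from Auslander--Reiten theory shows that $S_M\in\Ab(R)$. Namely, $M$ and its $k$-dual $M^*$ are finitely presented, so $\Hom(M,-)$ and $M^*\otimes_R-$ lie in $\Ab(R)$. A non-zero linear form $\tau$ on $\End(M)$ which kills the radical is an element of $M^*\otimes_RM$, and so gives a morphism $\Hom(M,-)\to M^*\otimes_R-$. This sends $f\colon M\to M'$ to zero exactly when $\tau(f'f)=0$ for all $f'\colon M'\to M$. Its image is therefore $S_M$.
\end{chunk}

\begin{defn}
For a finitely generated algebra $R$, let $\Rki(R)$ be the closed face of $\Rk(R)$ consisting of the rank functions which vanish on $S_M$ for all finite dimensional indecomposable modules $M$.
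\end{defn}

\begin{prop}\label{prop:isolated}
Let $R$ be finitely generated, and let $M$ run through the isomorphism classes of finite dimensional indecomposable modules.
\begin{enumerate}
\item The rank function $\rho_M$ is extreme, and it is the only extreme point which does not vanish on $S_M$. Thus $\rho_M$ is isolated in $\ext\Rk(R)$, and all extreme points not of this form lie in $\Rki(R)$.
\item Every $\rho\in\Rk(R)$ is uniquely of the form $\sum_Mc_M\rho_M+\lambda$, where $c_M\geq0$ and $\lambda$ is an additive function vanishing on every $S_M$.
\end{enumerate}
\end{prop}
\begin{proof}
If $F(M)\neq0$, then there is a non-zero morphism $\Hom(M,-)\to F$, so $S_M$ is a subquotient of $F$. Hence $S_M$ is the only simple object of $\A_{\rho_M}$, and $\rho_M$ is extreme by Lemma~\ref{lem:mesh}.

Let $[F:S_M]$ be the largest number of factors isomorphic to $S_M$ in a filtration of $F$. Any additive function $\lambda$ satisfies $\lambda\geq\lambda(S_M)[-:S_M]$. Taking $\lambda=\rho_M$ shows that $[-:S_M]$ is finite, and it is additive by the argument of Lemma~\ref{lem:superadditive}. So any extreme point which does not vanish on $S_M$ is a multiple of $[-:S_M]$, which proves (1). Subtracting $\rho(S_M)[-:S_M]$ from $\rho$ leaves an additive function which vanishes on $S_M$ and has unchanged values on the other simple objects. Repeating this and passing to the limit gives the decomposition in (2). It is unique because $c_M=\rho(S_M)/\rho_M(S_M)$.
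\end{proof}

\begin{ex}\label{ex:field}
Let $R$ be finitely generated and let $R\to K$ be a homomorphism to a field extension of $k$ whose image contains a transcendental element. The rank over $K$ is a rank function $\rho$ with integer values on $\Ab(R)$. So $X$ is the only simple object of $\A_\rho$, and $\rho$ is extreme of mesh one. There is an element of $R$ such that every non-zero polynomial in it has rank one. Hence $\rho$ is not of the form $\rho_M$, and it lies in $\Rki(R)$.
\end{ex}

\subsection{Adjoining a central variable}
Suppose that $k$ is infinite, and write $\widetilde R=R\otimes k[s^{\pm1}]$. For $a\in k^\times$ and $\rho\in\Rk(R)$, let $\rho^a\in\Rk(\widetilde R)$ be obtained by substituting $a$ for $s$. Limits over $a$ are taken along the cofinite filter on $k^\times$. The function $\rho^\natural$ in the next lemma is a version of the natural transcendental extension of \cite{Jaikin}.

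\begin{lem}\label{lem:natural}
For every $\rho\in\Rk(R)$ the limit $\rho^\natural=\lim_a\rho^a$ exists in $\Rk(\widetilde R)$. If $\rho$ is extreme, then so is $\rho^\natural$.
\end{lem}
\begin{proof}
Let $A=A(s)$ be a $p\times q$ matrix over $\widetilde R$. After multiplying by a power of $s$, we may assume that it is polynomial of degree at most $d$. Let $u$ be a new variable. Multiplication by $A(u)$, from polynomial vectors of degree less than $N$ to those of degree less than $N+d$, is given by a matrix $T_N$ over $R$. In the bases given by the powers of $u-s$ it becomes block triangular, with $N$ diagonal blocks equal to $A$. So $\rho(T_N)\geq N\mu(A)$ for every $\mu\in\Rk(\widetilde R)$ extending $\rho$.

On the other hand, evaluation at distinct points $a_1,\dots,a_N\in k^\times$ is an isomorphism on the source of $T_N$, and is a split surjection with kernel of rank $dp$ on its target. Hence
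\[
N\mu(A)\leq\rho(T_N)\leq\sum_{j=1}^N\rho^{a_j}(A)+dp .
\]
Let $\rho^\natural(A)$ be the supremum of $\mu(A)$ over all extensions $\mu$ of $\rho$. Then the numbers $\rho^\natural(A)-\rho^a(A)$ are non-negative and have sum at most $dp$, so they tend to zero.

If $\rho$ is extreme and $\rho^\natural=(\mu_1+\mu_2)/2$, then both $\mu_i$ extend $\rho$. So $\mu_i(A)\leq\rho^\natural(A)$ for all $A$, which forces $\mu_1=\mu_2=\rho^\natural$.
\end{proof}

\begin{chunk}\label{chunk:localisation}
Let $K=k(s)$. Restriction identifies $\Rk(R\otimes K)$ with the closed face of $\Rk(\widetilde R)$ on which all non-zero elements of $k[s^{\pm1}]$ have rank one. Indeed, for $\mu$ in this face these elements act invertibly on $X\in\A_\mu$, so $\mu$ extends to $R\otimes K$. The extension is unique, as one sees by clearing denominators. Every $\rho^\natural$ lies in this face.
\end{chunk}

\section{Generic morphisms}\label{sec:generic}

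We now show that a measured category can be enlarged by a generic morphism whose source has any prescribed length. The formula below is of the same kind as Crawley-Boevey's formula for maps to general representations of a quiver \cite{CBgeneral}. The construction plays the part taken by ring coproducts and universal localisation in \cite{Schofield}. It combines the torsion pair of a real valued weight, as in \cite[\S3]{BKT}, with the tilting of Happel, Reiten and Smal\o.

\begin{chunk}\label{chunk:hrs}
Let $(\mc T,\mc F)$ be a torsion pair in an abelian category $\mc C$. By \cite[Chapter I]{HRS}, the complexes in $\mathsf{D}^{\mathrm b}(\mc C)$ with $H^0\in\mc F$, $H^1\in\mc T$ and no other cohomology form the heart $\mc H$ of a t-structure.
\end{chunk}

\begin{thm}\label{thm:generic}
Let $\A$ be a measured category, let $P\in\A$, and let $t>0$ be a real number. There are a measured category $\B$, an exact $k$-linear functor $\A\to\B$ preserving $\ell$, and a morphism $z\colon Z\to P$ in $\B$ with $\ell(Z)=t$, such that for every finite dimensional vector space $W$ and every morphism $\phi\colon W\otimes P\to U$ in $\A$ we have
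\[
\ell\bigl(\im(\phi\circ(W\otimes z))\bigr)=\min_{W'\subseteq W}\Bigl(\ell\bigl(\phi(W'\otimes P)\bigr)+t\dim(W/W')\Bigr).
\]
In particular, if $P\to U$ is an epimorphism in $\A$, then the image of $Z\to U$ has length $\min\{t,\ell(U)\}$.
\end{thm}
\begin{proof}
Let $\mc C$ be the abelian category of all triples $C=(W,U,\phi)$ as in the statement, and put $\theta(C)=\ell(U)-t\dim W$. This defines a homomorphism $\theta\colon K_0(\mc C)\to\mathbb R$. Let $\mc T$ consist of the objects all of whose non-zero quotients have $\theta<0$, and let $\mc F$ consist of those all of whose subobjects have $\theta\geq0$. Considering images shows that $\Hom(\mc T,\mc F)=0$.

Fix $C=(W,U,\phi)$. For $W'\subseteq W$ put $f(W')=\ell(\phi(W'\otimes P))-t\dim W'$, and let $f_0$ be the infimum of $f$. We claim that it is attained. We have
\[
f(W'+W'')+f(W'\cap W'')\leq f(W')+f(W'').
\]
Let $d$ be the largest integer such that $f$ has infimum $f_0$ on the subspaces of dimension $d$. Choose $\eta>0$ with $f\geq f_0+\eta$ on all subspaces of larger dimension. If $W'$ and $W''$ have dimension $d$ and $f<f_0+\eta/2$ on both, then $f(W'+W'')<f_0+\eta$, and so $W'=W''$. This proves the claim.

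Choose $W_0$ of least dimension with $f(W_0)=f_0$, and let $T$ be the subobject $(W_0,\phi(W_0\otimes P))$ of $C$. Any subobject $(W',U')$ of $C$ has $\theta\geq f(W')\geq f_0=\theta(T)$, so $C/T\in\mc F$. A proper subobject of $T$ has $W'\subsetneq W_0$, and hence has $\theta>f_0$, so $T\in\mc T$. Therefore $(\mc T,\mc F)$ is a torsion pair.

On the heart $\mc H$ of (\ref{chunk:hrs}) the function $\theta$ is additive and non-negative. Let $\B$ be the quotient of $\mc H$ by its kernel, with $\ell=\theta$. The functor $U\mapsto(0,U,0)$ takes $\A$ into $\mc F\subseteq\mc H$. It is exact and preserves lengths. The object $(k,0,0)$ lies in $\mc T$, so $Z=(k,0,0)[-1]$ is an object of $\mc H$ with $\theta(Z)=t$. Let $z\colon Z\to P$ be the connecting morphism of
\[
0\to(0,P,0)\to(k,P,\mathrm{id})\to(k,0,0)\to0 .
\]
For $C=(W,U,\phi)$, naturality of connecting morphisms shows that $\phi\circ(W\otimes z)\colon W\otimes Z\to U$ has cone $C$. Since $T\in\mc H[1]$ and $C/T\in\mc H$, the kernel of this morphism in $\mc H$ is $T[-1]$, which has length $-f_0$. So its image has length $t\dim W+f_0$, as asserted.
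\end{proof}

\section{Gluing rank functions}\label{sec:gluing}

In this section we introduce the algebras to which our results apply, and construct the extensions which join extreme rank functions together.

\subsection{Flexible algebras}

\begin{defn}
A finitely generated algebra $R$ is \emph{flexible} if the following conditions hold:
\begin{enumerate}
\item the bimodule $\Omega_R=\ker(R\otimes R\to R)$ has a presentation with $n$ generators and $m$ relations, where $n$ is finite and $n\geq m+2$;
\item there are a homomorphism $\pi\colon R\to k[s^{\pm1}]$ and an element $x\in R$ with $\pi(x)=s$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:flexible}
By the free differential calculus, a presentation of an algebra $R$ with $n$ generators and $m$ relations gives a presentation of $\Omega_R$ of the same size. The same holds for $R=kG$ and a presentation of the group $G$. Thus free algebras of finite rank at least two are flexible. If $G$ has deficiency at least two, meaning that it has a finite presentation with $n\geq m+2$, then $G$ surjects onto $\Z$, and so $kG$ is flexible. Note also that flexibility is preserved by extension of the ground field.
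\end{ex}

For the rest of this section and the next, we fix a flexible algebra $R$, together with $\pi$ and $x$.

\begin{chunk}
Let $\chi\colon R\to\Lambda$ be a homomorphism to a commutative $k$-algebra. We regard an $R\otimes\Lambda$-module $M$ as an $R$-bimodule, with right action through $\chi$. Let $D_\chi(M)$ be the space of derivations $R\to M$, that is, of linear maps $d$ with $d(rr')=rd(r')+\chi(r')d(r)$. These are the bimodule maps $\Omega_R\to M$, so $D_\chi$ is the kernel of a morphism $X^n\to X^m$ in $\Ab(R\otimes\Lambda)$. Let $E_\chi$ be the cokernel of the morphism $X\to D_\chi$ given by the inner derivations. Every additive function $\lambda$ satisfies
\begin{equation}\label{eq:euler}
\lambda(E_\chi)\geq(n-m-1)\lambda(X)\geq\lambda(X).
\end{equation}
\end{chunk}

\begin{chunk}\label{chunk:extension}
Take three homomorphisms $\chi_0,\chi_1,\chi_2\colon R\to\Lambda$, let $L_j$ be $\Lambda$ with $R$ acting through $\chi_j$, and take $\gamma_i\in D_{\chi_i}(L_0)$ for $i=1,2$. We write
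\[
D=D_{\chi_1}\oplus D_{\chi_2},\qquad E_i=E_{\chi_i},\qquad E=E_1\oplus E_2 .
\]
Let $V$ be a representation of $R$ in a $\Lambda$-linear abelian category, so that it is also a representation of $R\otimes\Lambda$. A morphism $z\colon Z\to D(V)$ gives morphisms $d_1(r),d_2(r)\colon Z\to V$ for each $r\in R$. By the Leibniz rule, the assignment
\[
r\mapsto\begin{pmatrix}r&0&d_1(r)&d_2(r)\\0&\chi_0(r)&\gamma_1(r)&\gamma_2(r)\\0&0&\chi_1(r)&0\\0&0&0&\chi_2(r)\end{pmatrix}
\]
defines a representation $V_z$ on $V\oplus Z^3$. It fits into an exact sequence $0\to V\to V_z\to\Gamma\otimes_\Lambda Z\to0$, where $\Gamma=\Lambda^3$ is the module given by the lower right block. We write $\bar z\colon Z\to E(V)$ for the morphism induced by $z$.
\end{chunk}

\begin{chunk}\label{chunk:separated}
Suppose that $\Lambda$ is the ground field. We call the data $(\chi_j,\gamma_i)$ \emph{separated} if the three scalars $\chi_j(x)$ are distinct and neither $\gamma_i$ is inner. By \eqref{eq:euler} we have $E_i(L_0)\neq0$, so any three homomorphisms with distinct values at $x$ can be completed to separated data.

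For separated data, $\Gamma$ is an extension of $L_1\oplus L_2$ by $L_0$ with simple socle $L_0$. Thus it is indecomposable. Since $x$ acts on $\Gamma$ with distinct eigenvalues, it follows that $\End(\Gamma)=k$. Moreover, $\Gamma$ is annihilated by
\[
g=(x-\chi_0(x))(x-\chi_1(x))(x-\chi_2(x)).
\]
\end{chunk}

\subsection{Faces of small diameter}
We keep separated data over the ground field. The next definition records linear equations which single out one combination of a given set of extreme points.

\begin{defn}
Let $\rho$ be a convex combination, with positive coefficients, of distinct extreme points $\rho_1,\dots,\rho_r$ of $\Rk(R)$. A \emph{calibration} of $\rho$ consists of a real number $t>0$, a subobject $P\subseteq E$ in $\A_\rho$, and a non-empty finite family of morphisms $\phi_i\colon P^{N_i}\to U_i$ in $\A_\rho$ with $N_i\geq 1$, such that $\rho$ is the unique non-negative combination $\nu$ of $\rho_1,\dots,\rho_r$ satisfying $\nu(U_i)=N_it$ for all $i$.

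Let $V$ be a representation in a measured category with $\lambda_V=\rho$. A morphism $z\colon Z\to D(V)$ \emph{realises} the calibration if $\bar z$ factors through $P(V)$ and each composite $\phi_i\circ\bar z^{\oplus N_i}\colon Z^{N_i}\to U_i(V)$ is an isomorphism.
\end{defn}

\begin{prop}\label{prop:face}
In this situation, suppose that $g$ acts invertibly on $V$ and that $z$ realises the calibration. Then the rank function $\lambda_{V_z}/(1+3t)$ lies in a closed face $\mf F$ of $\Rk(R)$ with the following properties:
\begin{enumerate}
\item every $\mu\in\mf F$ is $3t$-close to $\rho$ and satisfies $0<1-\mu(g)\leq3t$; in particular, $\mesh(\mu)\leq3t$;
\item if some $\rho_j$ lies in $\Rki(R)$, then $\ext\mf F\subseteq\ext\Rki(R)$.
\end{enumerate}
\end{prop}
\begin{proof}
We first define some functors which do not depend on $V$. The annihilator $\mf a$ of $\Gamma$ has finite codimension in $R$, so it is finitely generated as a right ideal. Hence $\mf aX$ is an object of $\Ab(R)$, and it is a subrepresentation of $X$. By (\ref{bg:free}) we obtain an exact functor
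\[
\Phi\colon\Ab(R)\to\Ab(R),\qquad \Phi F=F(\mf aX).
\]
The functors $\Hom(\Gamma,-)$ and $E_\Gamma=\Ext^1(\Gamma,-)$ lie in $\Ab(R)$, since they are the cohomology in degrees zero and one of the complex
\[
\Gamma^*\otimes X\to(\Gamma^*\otimes X)^n\to(\Gamma^*\otimes X)^m
\]
given by the presentation of $\Omega_R$. Put $Q=X/\mf aX$ and $H=\Hom(\Gamma,Q)$. There are an evaluation morphism $\Gamma\otimes H\to Q$ and a connecting morphism $\partial\colon H\to\Phi E_\Gamma$. Finally, $E=\Ext^1(L_1\oplus L_2,-)$, so there is an exact sequence $\Hom(L_0,-)\to E\to E_\Gamma$.

Now we evaluate. As $g$ is invertible on $V$, the functor $\Hom(L_0,-)$ vanishes on $V$. So in $\A_\rho$ we may regard $P\subseteq E$ as a subobject of $E_\Gamma$. As $g\in\mf a$ and $\mf a$ annihilates $V_z/V$, we have $gV_z=\mf aV_z=V$. It follows that $Q(V_z)=\Gamma\otimes Z$ and $H(V_z)=\End(\Gamma)\otimes Z=Z$. The extension $V_z$ is given by the cocycle $(0,d_1,d_2)$, so the value of $\partial$ at $V_z$ is, up to sign, the morphism $\bar z$ followed by $E(V)\to E_\Gamma(V)$.

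Put $\lambda=\lambda_{V_z}$. Then $\lambda\Phi=\rho$, so $\Phi$ induces an exact functor $\A_\rho\to\A_\lambda$. Evaluation at $V_z$ is faithful and exact on $\A_\lambda$. The previous paragraph therefore shows that in $\A_\lambda$ the morphism $\partial$ factors through $\Phi P$, and that
\begin{equation}\label{eq:isos}
\Phi\phi_i\circ\partial^{\oplus N_i}\colon H^{N_i}\xrightarrow{\ \sim\ }\Phi U_i,\qquad H^3\cong Q,\qquad gX=\mf aX .
\end{equation}

Let $\mf F$ be the set of $\mu\in\Rk(R)$ such that $\mu$ vanishes on $\ker\lambda$ and $\mu\Phi$ is a non-negative combination of $\rho_1,\dots,\rho_r$. Each condition defines a closed face, the second by (\ref{bg:simplex}). Since $\ell(Z)=t$, we have $\lambda(X)=1+3t$, and so $\lambda/(1+3t)\in\mf F$.

Let $\mu\in\mf F$, and put $\nu=\mu\Phi$ and $\tau=\mu(H)$. As $\mu$ factors through $\A_\lambda$, from \eqref{eq:isos} we get
\[
\nu(U_i)=N_i\tau,\qquad\mu(g)=\nu(X)=1-3\tau .
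\]
If $\tau=0$, then $\rho+\nu$ satisfies the equations of the calibration, so $\nu=0$; this contradicts $\nu(X)=1$. Thus $\tau>0$, and the calibration gives $\nu=b\rho$ with $b=\tau/t$. Evaluating at $X$ shows that $b=1/(1+3t)$, so $0<1-\mu(g)=1-b\leq3t$. If $A$ is a matrix with $q$ columns, then $AX^q/A(\mf aX)^q$ is a quotient of $Q^q$, and hence
\[
b\rho(A)\leq\mu(A)\leq b\rho(A)+(1-b)q .
\]
The number $\rho(A)$ lies in the same interval, which proves (1).

For (2), suppose that $\mu=\rho_M$ for a finite dimensional module $M$. Then $\rho=\rho_{\mf aM}$ is a combination of the rank functions of the indecomposable summands of $\mf aM$. By linear independence of extreme points, no $\rho_j$ lies in $\Rki(R)$. Now apply Proposition~\ref{prop:isolated}.
\end{proof}

\section{Density of the extreme points}\label{sec:density}

We now combine the two previous sections. We treat extreme points of positive mesh and of mesh zero in turn, assuming that $k$ is infinite, and reduce to that case in the proof of the main theorem.

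\subsection{Positive mesh}

\begin{prop}\label{prop:positive}
Suppose that $k$ is infinite, and let $\sigma\in\ext\Rk(R)$ have mesh $c>0$.
\begin{enumerate}
\item If $\sigma\in\Rki(R)$, then for every $\varepsilon>0$ there is $\mu\in\ext\Rki(R)$ which is $\varepsilon$-close to $\sigma$ and has mesh less than $\varepsilon$.
\item If $\sigma\notin\Rki(R)$, then there is $\mu\in\ext\Rki(R)$ which is $4c$-close to $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
In both parts we work with a rank function $\rho$ of positive mesh. The subobjects $\ker(x-a)$ of $X$, for $a\in k$, are independent. As $X$ has finite length in $\A_\rho$, the element $x-a$ acts invertibly on it for all but finitely many $a$. Specialising $\pi$ at three of the remaining values in $k^\times$ gives separated data such that $g$ is invertible on $X\in\A_\rho$. For a calibration of $\rho$, we let $\widehat P$ be the preimage of $P$ in $D$, and apply Theorem~\ref{thm:generic} to $\widehat P\in\A_\rho$ and $t$. We obtain a representation $V$, the image of $X$, with $\lambda_V=\rho$ and $g$ invertible on $V$, and a morphism $z\colon Z\to\widehat P(V)$. It remains to choose the calibration so that $z$ realises it.

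For (1), take $\rho=\sigma$ and let $S$ be the simple object of $\A_\rho$. We claim that the division algebra $\End(S)$ is infinite dimensional over $k$. Suppose not, and let $I$ be the injective envelope of $S$ in the ind-completion of $\A_\rho$. Then $\Hom(-,I)^*$ is an exact functor to finite dimensional vector spaces, and the dimension of its values is proportional to $\rho$. By (\ref{bg:free}) it is evaluation at a finite dimensional module $M$. Thus $\rho=\rho_M$, which contradicts $\rho\in\Rki(R)$.

Choose $N$ such that $t=c/N$ satisfies $3t<\varepsilon$, and choose linearly independent $\delta_1,\dots,\delta_N\in\End(S)$. By \eqref{eq:euler} there is an epimorphism $\psi\colon E\to S$. Then $t$, the object $P=E$, and the morphism
\[
\phi=(\delta_1\psi,\dots,\delta_N\psi)\colon P^N\to S
\]
form a calibration. Every non-zero linear combination of the $\delta_j$ is invertible, so $\phi(W'\otimes P)=S$ for each non-zero subspace $W'\subseteq k^N$. By Theorem~\ref{thm:generic}, the image of $Z^N\to S(V)$ has length $Nt=c$, so this morphism is an isomorphism. Any extreme point of the face in Proposition~\ref{prop:face} is as required.

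For (2), let $\kappa$ be the rank function given by $\pi\colon R\to k(s)$. By Example~\ref{ex:field} it is an extreme point of $\Rki(R)$ of mesh one. Put
\[
\rho=\frac{\sigma+c\kappa}{1+c},\qquad t=\frac{c}{1+c}.
\]
The functions $\sigma$ and $\kappa$ factor through the length category $\A_\rho$. As they are extreme and distinct, they are multiples of the multiplicities of two different simple objects $U_1$ and $U_2$, with $\sigma(U_1)=c$ and $\kappa(U_2)=1$. By \eqref{eq:euler}, there are subobjects $P_i\subseteq E_i$ with epimorphisms $P_i\to U_i$. Then $t$, the object $P=P_1\oplus P_2$, and the two epimorphisms $P\to U_i$ form a calibration. It is realised by $z$, by the last sentence of Theorem~\ref{thm:generic}. Proposition~\ref{prop:face} gives $\mu\in\ext\Rki(R)$ which is $3c$-close to $\rho$, and $\rho$ is $c$-close to $\sigma$.
\end{proof}

\subsection{Mesh zero}
For a rank function of mesh zero, $x-a$ may have a non-zero kernel for every $a\in k$. We therefore use the variable $s$ in place of a scalar, and specialise at the end.

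\begin{prop}\label{prop:zero}
Suppose that $k$ is infinite, and let $\rho_1,\rho_2$ be distinct extreme points of $\Rk(R)$ of mesh zero. Then the closure of $\ext\Rki(R)$ meets the segment
\[
J=\{w\rho_1+(1-w)\rho_2:1/7\leq w\leq6/7\}.
\]
\end{prop}
\begin{proof}
Let $\Lambda=k[s^{\pm1}]$ and $K=k(s)$. For $j=0,1,2$, let $\chi_j\colon R\to\Lambda$ be $\pi$ followed by $s\mapsto s^{j+1}$. Complete these to separated data for the $K$-algebra $R\otimes K$. As $R$ is finitely generated, we may rescale the $\gamma_i$ so that they map $R$ into $\Lambda$. Then (\ref{chunk:extension}) applies over $\Lambda$, and $g\in\widetilde R$. By Lemma~\ref{lem:natural}, the functions $\rho_1^\natural$ and $\rho_2^\natural$ are extreme points of $\Rk(\widetilde R)$. They are distinct and have mesh zero, since this is true of their restrictions to $R$. Fix a finite set $\mc M$ of matrices over $R$ and a sufficiently small $\delta>0$.

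\emph{Step 1: a calibration.} We have $\rho_1^\natural\wedge8\rho_2^\natural=0$, while $\rho_1^\natural(E_1)\geq1$. By Lemma~\ref{lem:superadditive}, $E_1$ has a subquotient $U_1$ in $\Ab(\widetilde R)$ with
\[
\rho_1^\natural(U_1)>8\rho_2^\natural(U_1).
\]
Write $|F|=\rho_1^\natural(F)+\rho_2^\natural(F)$. Applying Lemma~\ref{lem:mesh}(2) twice gives a filtration of $U_1$ whose factors satisfy $|G|<|U_1|/3$. So there is a subobject $U'$ with $|U_1|/3\leq|U'|\leq2|U_1|/3$. One of $U'$ and $U_1/U'$ again satisfies the displayed inequality. By repeating this we can arrange that $\delta\leq|U_1|\leq3\delta$. In the same way, $E_2$ has a subquotient $U_2$ with $\rho_2^\natural(U_2)>8\rho_1^\natural(U_2)$ and $\delta\leq|U_2|\leq3\delta$.

The numbers $c_1=\rho_1^\natural(U_1)-\rho_1^\natural(U_2)$ and $c_2=\rho_2^\natural(U_2)-\rho_2^\natural(U_1)$ lie between $5\delta/9$ and $3\delta$. Hence
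\[
\rho=\frac{c_2\rho_1+c_1\rho_2}{c_1+c_2}
\]
belongs to $J$. Moreover, $\rho^\natural$ takes the same value $t$ on $U_1$ and $U_2$, and $0<t\leq3\delta$. Write $U_i$ as a quotient of $P_i\subseteq E_i$, put $P=P_1\oplus P_2$, and let $\widehat P$ be the preimage of $P$ in $D$. The matrix $(\rho_j^\natural(U_i))$ is invertible. So $t$ and the epimorphisms $P\to U_i$ give a calibration of $\rho^\natural$, viewed as a rank function on $R\otimes K$ by (\ref{chunk:localisation}).

\emph{Step 2: realising the calibration.} For $a\in k^\times$, regard $\A_\rho$ as $\Lambda$-linear with $s$ acting as $a$. The representation $X\in\A_\rho$ of $\widetilde R$ then has rank function $\rho^a$. Theorem~\ref{thm:generic}, applied to $\widehat P(X)$ and $t$, gives a measured category $\B_a$, a representation $V_a$ in it with rank function $\rho^a$, and a morphism $z_a\colon Z_a\to\widehat P(V_a)$. The image of $Z_a\to U_i(V_a)$ has length $\min\{t,\rho^a(U_i)\}$. The representation $(V_a)_{z_a}$ has length $1+3t$ and $s$ acts on it as $a$. Its normalised rank function is therefore $(\sigma_a)^a$ for some $\sigma_a\in\Rk(R)$.

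Choose a non-principal ultrafilter on $k^\times$. The families $(Y_a)\in\prod_a\B_a$ with $\ell(Y_a)$ bounded form an abelian category, on which the ultralimit of $\ell(Y_a)$ is an additive function. Let $\B$ be the quotient by its kernel. Each non-zero element of $\Lambda$ acts invertibly on $\B_a$ for all but finitely many $a$, so $\B$ is a measured category over $K$.

The family $V=(V_a)$ is a representation of $R\otimes K$ in $\B$ with $\lambda_V=\rho^\natural$. As the subobjects $\ker(x-b)$ of $X$ are independent, we have $\sum_{b\in k}(1-\rho(x-b))\leq1$. Hence $\lim_a\rho(x-a^{j+1})=1$ for $j=0,1,2$, and $g$ is invertible on $V$. Let $z=(z_a)$. The morphism $Z\to U_i(V)$ has source, target and image of length $t$, so $z$ realises the calibration. By Proposition~\ref{prop:face} over $K$, the ultralimit of the $(\sigma_a)^a$ lies in a closed face $\mf F$ of $\Rk(R\otimes K)$ satisfying property (1) there. By (\ref{chunk:localisation}), $\mf F$ is also a closed face of $\Rk(\widetilde R)$.

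\emph{Step 3: specialising.} Let $O$ be the open set of $\mu\in\Rk(\widetilde R)$ such that
\[
0<1-\mu(g)<10\delta\qquad\text{and}\qquad|\mu(A)-\rho(A)|<10\delta q_A\quad\text{for all }A\in\mc M,
\]
where $q_A$ is the number of columns of $A$. Since $3t\leq9\delta$, we have $\mf F\subseteq O$. We claim that $\sigma^a\in O$ for some $\sigma\in\ext\Rk(R)$ and some $a\in k^\times$.

Suppose not, and let $C$ be the closed convex hull of $\Rk(\widetilde R)\setminus O$. The map $\sigma\mapsto\sigma^a$ is continuous and affine. By the Krein--Milman theorem, $C$ therefore contains $\sigma^a$ for all $\sigma\in\Rk(R)$ and all $a$. By Step 2, $C\cap\mf F$ is a non-empty closed face of $C$, so it contains an extreme point of $C$. By Milman's theorem this point lies outside $O$, a contradiction.

For $\sigma$ as in the claim, the first condition defining $O$ gives $\mesh(\sigma)<10\delta$. If $\sigma\notin\Rki(R)$, then it is of the form $\rho_M$ and has positive mesh, so Proposition~\ref{prop:positive}(2) applies. In either case we find $\mu\in\ext\Rki(R)$ with $|\mu(A)-\rho(A)|<50\delta q_A$ for all $A\in\mc M$. Since $\mc M$ and $\delta$ were arbitrary and $J$ is compact, the result follows.
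\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $R$ be a flexible algebra over any field $k$. Then $\Rki(R)$ has more than one point, and its extreme points are dense in it. The closure of $\ext\Rk(R)$ is the union of $\Rki(R)$ and the points $\rho_M$, for $M$ finite dimensional and indecomposable.
\end{thm}
\begin{proof}
The last statement follows from the density together with Proposition~\ref{prop:isolated}(1).

Suppose first that $k$ is infinite. By Example~\ref{ex:field}, $\Rki(R)$ has an extreme point of mesh one, and by Proposition~\ref{prop:positive}(1) it has others. The condition $\mesh(\rho)<\varepsilon$ is open, and by the same proposition it holds on a dense subset of $\ext\Rki(R)$. This space is a Baire space by (\ref{bg:convex}), so the points of mesh zero are dense in it.

Let $Y$ be the closure of $\ext\Rki(R)$. By Proposition~\ref{prop:zero} and compactness, for any $\rho_1,\rho_2\in Y$ there is $w\in[1/7,6/7]$ with $w\rho_1+(1-w)\rho_2\in Y$. If $Y$ were not convex, then, being closed, it would contain the two endpoints of an open segment disjoint from $Y$. We have just excluded this. So $Y$ is convex, and $Y=\Rki(R)$ by the Krein--Milman theorem.

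Now let $k$ be finite, with algebraic closure $K$ and Galois group $\mc G$. For $\rho\in\Rk(R)$ and a finite extension $K'$ of $k$, the object $X\otimes K'$ of $\A_\rho$ is a representation of $R\otimes K'$. The resulting normalised rank functions are compatible. They define a $\mc G$-invariant extension $\rho^K\in\Rk(R\otimes K)$ of $\rho$, which is affine in $\rho$. If $V$ is a representation of $R\otimes K'$, then $V\otimes K'$ is the direct sum of its Galois twists. Hence, for every extension $\mu\in\Rk(R\otimes K)$ of $\rho$, the function $\rho^K$ is the barycentre of the unique invariant probability measure on the orbit $\mc G\mu$.

Let $\mu\in\ext\Rki(R\otimes K)$ have restriction $\rho$. The simplex $\Rk(R\otimes K)$ is metrisable, and the measure on $\mc G\mu$ is the unique measure on its extreme points which represents $\rho^K$. If $\rho=(\rho_1+\rho_2)/2$, then by uniqueness the measures representing $\rho_1^K$ and $\rho_2^K$ are invariant and carried by $\mc G\mu$. So they coincide, and $\rho$ is extreme. If $\rho=\rho_M$, then $\rho^K=\rho_{M\otimes K}$, whose measure is carried by finite dimensional modules. This is impossible, so $\rho\in\ext\Rki(R)$.

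Conversely, let $\rho\in\Rki(R)$. If $\rho^K\notin\Rki(R\otimes K)$, then it dominates a positive multiple of the rank function of a finite dimensional $R\otimes K$-module. This module is defined over a finite field. On restricting to $R$, we see that $\rho$ dominates a positive multiple of some $\rho_M$, which is false. Thus $\rho^K\in\Rki(R\otimes K)$. By the infinite case, $\rho^K$ is a limit of points of $\ext\Rki(R\otimes K)$, and so $\rho$ is a limit of points of $\ext\Rki(R)$.

It remains to see that $\Rki(R)$ is not a point when $k$ is finite. If it were a single point $\rho$, then $\rho^K$ would be represented by the orbit measure of every $\mu\in\ext\Rki(R\otimes K)$. These extreme points would then form one orbit, which is compact. By the infinite case it would be the whole of $\Rki(R\otimes K)$. This is absurd, as a convex set with more than one point has points which are not extreme.
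\end{proof}

\section{Consequences and sharpness}

We finish by identifying the simplex over a countable field, and by showing that the hypothesis on the deficiency cannot be weakened.

\begin{cor}\label{cor:poulsen}
Let $R$ be a flexible algebra over a countable field. Then $\Rki(R)$ is the Poulsen simplex. In particular, its extreme points form a dense $G_\delta$-subset homeomorphic to $\ell^2$, and every metrisable simplex is affinely homeomorphic to a closed face of $\Rk(R)$.
\end{cor}
\begin{proof}
The algebra $R$ is countable, so $\Rk(R)$ is a metrisable simplex by Lemma~\ref{lem:superadditive}. The same is then true of its closed face $\Rki(R)$. Now apply Theorem~\ref{thm:main}, together with (\ref{bg:convex}) and (\ref{bg:poulsen}).
\end{proof}

By Example~\ref{ex:flexible}, this completes the proof of the statements in the introduction.

\begin{ex}\label{ex:torus}
Let $R=k[x^{\pm1},y^{\pm1}]$ be the group algebra of $\Z^2$, a group with two generators and one relation. We show that the extreme points of $\Rki(R)$ are not dense. The elements $u=x-1$ and $v=x^2-x+1$ generate the unit ideal, and they act naturally on every object of $\Ab(R)$. For $\rho\in\Rk(R)$ and an exact sequence $0\to F'\to F\to F''\to0$ we have
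\[
\rho(u^{2j}F)\leq\rho(u^jF')+\rho(u^jF'')\leq\rho(u^jF).
\]
Hence $\lambda(F)=\lim_j\rho(u^jF)$ is an additive function below $\rho$. Suppose that $\rho$ is extreme and $\rho(v)<1$. Then $\lambda$ is a multiple of $\rho$, and the two have the same non-zero value on $X/vX$, where $u$ is invertible. So $\lambda=\rho$, and $\rho(u)=1$.

It follows that every limit of extreme points satisfies $\rho(u)=1$ or $\rho(v)=1$. Now consider the two homomorphisms $R\to\bar k(y)$ which send $x$ to $1$ and to a root of $v$ respectively. Their rank functions lie in $\Rki(R)$ by Example~\ref{ex:field}. Their midpoint gives rank $1/2$ to both $u$ and $v$, so it is not a limit of extreme points.
\end{ex}

\end{document}
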